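\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\K}{\mathrm K}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\RKK}{\mathrm{RKK}}
\newcommand*{\Ktop}{\mathrm K^{\mathrm{top}}}
\newcommand*{\Cred}{C^*_{\mathrm r}}
\newcommand*{\rcross}{\rtimes_{\mathrm r}}
\newcommand*{\Eul}{\mathrm{Eul}}
\newcommand*{\Lef}{\mathrm{Lef}}
\newcommand*{\PD}{\mathrm{PD}}
\newcommand*{\pnt}{\mathrm{pnt}}
\newcommand*{\ind}{\operatorname{ind}}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\ee}{\mathrm e}
\newcommand*{\Prob}{\mathcal P}
\newcommand*{\Alg}{\mathcal A}
\newcommand*{\Bt}{\mathfrak B}
\newcommand*{\It}{\mathfrak I}
\newcommand*{\Roe}{\mathfrak U}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
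\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Gysin sequences and the Baum--Connes conjecture]
{Gysin sequences for boundary actions with and without the Baum--Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(G\) be a countable group with a boundary action on
\(\partial X=\bar X\setminus X\). Emerson and Meyer computed the map
\(\K_*(\Cred G)\to\K_*(C(\partial X)\rcross G)\) and the order of the unit
class when \(G\) is torsion-free, \(X\) is a finite-dimensional simplicial
complex, and the Baum--Connes conjecture holds. We extend their theorem to all
\(X\) and to groups with torsion, and we split their exact sequences in the
torsion-free cocompact case. We then prove that the Baum--Connes hypothesis
cannot be removed, even from the statement about the unit. For every integer
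\(k\), there is a finite aspherical complex of Euler characteristic \(k\) whose
universal cover has a contractible equivariant compactification with \([1]=0\)
in \(\K_0(C(\partial X)\rcross G)\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(G\) be a countable discrete group. Consider a compact \(G\)-space
\(\bar X\) and an invariant open subset \(X\) on which \(G\) acts properly.
Assume that both spaces contract equivariantly for each finite subgroup of
\(G\). Emerson and Meyer \cite{EM1} call the action on
\(\partial X=\bar X\setminus X\) a \emph{boundary action}. The standard
examples are Gromov boundaries of hyperbolic groups and visual boundaries of
proper \(\mathrm{CAT}(0)\) spaces. Put \(A=C(\partial X)\rcross G\), and let
\(u\colon\Cred G\to A\) be the inclusion.

The main theorem of \cite{EM1} computes \(u_*\) by an analogue of the Gysin
sequence of a sphere bundle. It has three hypotheses: \(G\) is torsion-free,
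\(X\) is a finite-dimensional simplicial complex, and \(G\) satisfies the
Baum--Connes conjecture with coefficients \(\C\) and \(C(\partial X)\). It
implies that \([1_A]\in\K_0(A)\) has order \(|\chi(G\backslash X)|\) if
\(G\backslash X\) is compact with non-zero Euler characteristic, and infinite
order otherwise. We show that the first two hypotheses can be removed and that
the third cannot.

We need some notation. Call \(X\) \emph{cocompact} if \(G\backslash X\) is
compact. We shall see that \(G\) and the centralisers of its elements of finite
order are then of type FP over \(\Q\). For such a group, \(\chi(G)\in\Q\)
denotes the alternating sum of the von Neumann dimensions in a finite
projective resolution of \(\Q\), that is, the \(L^2\)-Euler characteristic. It
equals \(\chi(G\backslash X)\) under the hypotheses of \cite{EM1}. A class
\(x\in\K_0(C_0(X)\rtimes G)\) has a virtual representation \(r_H(x)\) as its
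fibre at the points fixed by a finite subgroup \(H\). We call \(x\)
\emph{regular} if each \(r_H(x)\) is a multiple of the regular representation.
For cocompact \(X\), let \(d(X)\) be the least positive dimension of a regular
class. It is \(1\) if \(G\) is torsion-free.

\begin{theorem}\label{the:Gysin}
Let \(\partial X\) be any boundary action of a countable group \(G\).
\begin{enumerate}
\item[(a)] If \(X\) is cocompact and \(\chi(G)\ne0\), then \([1_A]\) has finite
order, which divides the integer \(\chi(G)\,d(X)\).
\item[(b)] Assume that the assembly map with coefficients \(C(\partial X)\) is
injective in degree \(0\). Then \([1_A]\) has infinite order in all other
cases. In case \textup{(a)}, its order is exactly \(|\chi(G)|\,d(X)\) if all
centralisers of elements of finite order have non-zero Euler characteristic.
In particular, it is \(|\chi(G)|\) if \(G\) is torsion-free.
\item[(c)] Assume the Baum--Connes conjecture with coefficients \(\C\) and
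\(C(\partial X)\). Then there is an exact sequence
\begin{multline*}
0\to\K_1(\Cred G)\xrightarrow{u_*}\K_1(A)\to\K_0(C_0(X)\rtimes G)\\
\xrightarrow{\Eul_X}\K_0(\Cred G)\xrightarrow{u_*}\K_0(A)\to
\K_1(C_0(X)\rtimes G)\to0,
\end{multline*}
with \(\Eul_X\) given by \eqref{eq:Euler} below. Let \(G\) be torsion-free. If
\(X\) is not cocompact, then \(\Eul_X=0\). If \(X\) is cocompact, then
\(\Eul_X(x)=\chi(G)\dim(x)[1]\) and
\begin{align*}
\K_0(A)&\cong\K_0(\Cred G)/\langle\chi(G)[1]\rangle\oplus\K^1(G\backslash X),\\
\K_1(A)&\cong\K_1(\Cred G)\oplus
\ker\bigl(\chi(G)\dim\colon\K^0(G\backslash X)\to\Z\bigr).
\end{align*}
\end{enumerate}
\end{theorem}

The hypothesis in (b) holds for all exact groups \cite{Hig}, and for all groups
that embed coarsely in Hilbert space \cite{STY}. The conclusions of (b) and (c)
do not mention an assembly map, so one would like to prove them for all groups.
Our main result is that this is impossible, even for finite complexes.

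\begin{theorem}\label{the:counter}
For every \(k\in\Z\), there are a torsion-free group \(\Gamma\), a finite
simplicial model \(B\) of \(B\Gamma\) with \(\chi(B)=k\), and a contractible
\(\Gamma\)-equivariant compactification \(\bar X\) of \(X=\tilde B\), such that
\[
[1]=0\qquad\text{in }\K_0(C(\partial X)\rcross\Gamma).
\]
The unit class also vanishes for some boundary action of a torsion-free group
where \(X\) is a finite-dimensional simplicial complex that is not cocompact.
\end{theorem}

The canonical trace shows that \([1]\) has infinite order in
\(\K_0(\Cred\Gamma)\). Hence, for \(k\ne\pm1\) and in the non-cocompact
example, both Theorem~1 and Corollary~2 of \cite{EM1} become false without the
Baum--Connes hypothesis. The examples come from the following statement.

\begin{theorem}\label{the:contractible}
There are a finitely generated group \(G\) with a recursive aspherical
presentation and a contractible compact metrisable \(G\)-space \(Z\) such that
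\([1]=0\) in \(\K_0(C(Z)\rcross G)\).
\end{theorem}

Here \(\Ktop_*(G,C(Z))\cong\K_*(BG)\). So the assembly map kills the class of a
point.

Several earlier results are related to ours. An exact sequence for groups with
torsion acting on finite-dimensional complexes is already in
\cite{EM1}, without a criterion for the unit to be torsion. Our proof of
Theorem~\ref{the:Gysin} rests on the Lefschetz formula of \cite{EM2}. The role
of Euler characteristics of centralisers goes back to L\"uck and Rosenberg
\cite{LR}. Geffen and Kranz \cite{GK} determined \(\K_*(A)\) for closed
hyperbolic \(3\)-manifolds.

Higson, Lafforgue and Skandalis \cite{HLS} used spectral projections of
expanders to disprove the Baum--Connes conjecture with coefficients. Osajda
\cite{Osa} embedded expanders in small cancellation groups. The work closest to
Theorem~\ref{the:contractible} is the recent preprint \cite{OAI}, which
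constructs a group \(G\supset\Z^2\) for which the Bott class vanishes in
\(\K_0(\Cred G)\). Three ingredients of our proof occur there: a graph built in
layers, a labelled covering of it whose translates form sheets in the Cayley
graph, and an Eilenberg swindle along the layers. We use no result of
\cite{OAI}. Its theorem does not by itself contradict the Gysin sequence, which
compares two crossed products, and no example without coefficients can kill the
unit. The additional ingredients here are a contractible coefficient space and
a line bundle on it that converts a surface class into the unit.

Some limitations remain. We only treat discrete groups. We do not determine the
exact order of the unit when a proper centraliser has Euler characteristic
zero. The compactifications in Theorem~\ref{the:counter} are not claimed to be
small at infinity.

Now we sketch the proof of Theorem~\ref{the:contractible}. The group \(G\)
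contains a surface group \(\Lambda\), and its Cayley graph contains a
\(\Lambda\)-invariant graph \(Y\) built from expanders. A swindle kills
\(\K_0(\Cred\Lambda)\) in the equivariant Roe algebra of \(Y\). The space \(Z\)
compactifies the probability measures on \(G\). It carries a
\(\Lambda\)-equivariant line bundle, and twisting the fundamental class of the
surface by this bundle changes it by \(\pm[1]\). The bundle is trivial near
measures whose projection to \(Y\) is concentrated. For any one measure, the
translates of \(Y\) on which the projection is spread out overlap with bounded
multiplicity. This allows us to run the swindle on all of them at once.

\subsection{General setup}

The spaces in a boundary action are locally compact, Hausdorff and second
countable, as in \cite{EM1}. The space \(X\) is a universal proper \(G\)-space.
For finite \(H\subseteq G\), the map
\(r_H\colon\K_0(C_0(X)\rtimes G)\to R(H)\) is induced by a \(G\)-map
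\(G/H\to X\). It does not depend on this map because \(X^H\) is path connected.
We put \(\dim=r_{\{1\}}\). We write \(\ind_H\colon R(H)\to\Ktop_0(G)\) for
induction and \(\pnt=\ind_{\{1\}}(1)\). The assembly map sends \(\pnt\) to
\([1]\).

A path in a graph is \emph{reduced} if it does not backtrack. We write
\(B(x,s)\) for the set of vertices at distance less than \(s\) from \(x\), and
\(\ee(t)=\exp(2\pi it)\).

\section{The Euler map of an arbitrary universal space}

We use the following facts from \cite[Section~3]{EM1}. There is a class
\(\Eul_X\in\KK^G_0(C_0(X),\C)\) whose image \(p_X^*\Eul_X\) in
\(\RKK^G_0(X;C_0(X),\C)\) is the family \(\Delta_X\) of point evaluations. The
unit map \(\C\to C(\bar X)\) induces an isomorphism on \(\Ktop_*(G,\cdot)\).
Its composite with \(\Eul_X\) is the class of the inclusion
\(\iota\colon C_0(X)\to C(\bar X)\), because \(p_X^*\) is bijective for proper
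source algebras. There results a periodic exact sequence
\begin{equation}\label{eq:abstract}
\dotsb\to\K_*(C_0(X)\rtimes G)\xrightarrow{\Eul_X}\Ktop_*(G)\to
\Ktop_*(G,C(\partial X))\to\dotsb.
\end{equation}
No triangulation is needed for this. Our task is to compute \(\Eul_X\) without
one.

\begin{lemma}\label{lem:nerve}
Let \(x\in\K_*(C_0(X)\rtimes G)\). There are a locally finite proper
\(G\)-simplicial complex \(N\), a proper \(G\)-map \(\varphi\colon X\to N\), an
invariant open set \(O\subseteq N\) with cocompact closure, and
\(y\in\K_*(C_0(O)\rtimes G)\) with \(\varphi^*y=x\). If \(X\) is cocompact, so
is \(N\).
\end{lemma}

\begin{proof}
Approximate a projection or unitary representing \(x\) by a scalar matrix plus
a finite sum \(\sum f_gu_g\) with compactly supported \(f_g\). Using slices,
choose an invariant, locally finite cover of \(X\) by non-empty, relatively
compact open sets \(U\) with two properties: \(gU\cap U\ne\emptyset\) implies
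\(gU=U\), and each \(f_g\) oscillates by less than \(\delta\) on each \(U\).
Let \(N\) be the nerve, and define \(\varphi\) by an invariant partition of
unity.

Let \(f_g'\) be affine on simplices and take, at the vertex \(U\), some value
of \(f_g|_U\). It has compact support, and
\(\|f_g'\circ\varphi-f_g\|\le\delta\). For \(t\) in the simplex
\(\{U_0,\dots,U_j\}\) and \(t'\in\bigcap U_i\), we have
\(\|f'_g(ht)-f_g(ht')\|\le\delta\) for all \(g,h\). Norms in the crossed
product are suprema over the regular representations of orbits. So for small
\(\delta\), replacing \(f_g\) by \(f'_g\) gives an approximate projection or
unitary over \(N\). It defines \(y\).
\end{proof}

Let \(N'\) be the barycentric subdivision of a finite-dimensional skeleton of
\(N\) that contains \(O\). In the cocompact case, take \(O=N'=N\). Choose a
\(G\)-map \(\psi\colon N'\to X\). Cellular approximation gives a cellular
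\(G\)-map \(f\colon N'\to N'\) that is \(G\)-homotopic to \(\varphi\psi\)
within \(N\). For a simplex \(\sigma\) of \(N'\), let \(n_\sigma\) be
\((-1)^{\dim\sigma}\) times the diagonal coefficient at \(\sigma\) of the chain
map of \(f\).

\begin{proposition}\label{pro:Euler}
The map \(\Eul_X\) vanishes in odd degree. In even degree,
\begin{equation}\label{eq:Euler}
\Eul_X(x)=\sum_\sigma n_\sigma\ind_{G_\sigma}r_{G_\sigma}(x),
\end{equation}
where \(\sigma\) runs through the finitely many orbits of simplices with
barycentre in \(O\). If \(X\) is cocompact and \(G\) is torsion-free, then the
class \(\Eul_X\in\KK^G_0(C_0(X),\C)\) is \(\sum n_\sigma\) times the class of
\(C_0(X)\to C_0(G)\subset\mathbb K(\ell^2G)\).
\end{proposition}

\begin{proof}
Let \((\mathsf P,D,\Theta)\) be a Kasparov dual for \(N'\), with duality
isomorphism \(\PD\) \cite[Sections~4 and~6]{EM1}. The Lefschetz formula
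\cite[Section~3.1]{EM2} states that
\[
\Lef(f):=\bar\Theta\otimes\PD^{-1}(f^*\Delta_{N'})
=\sum_{\sigma}n_\sigma[\xi_\sigma]
\qquad\text{in }\KK^G_0(C_0(N'),\C).
\]
The sum runs over all orbits of simplices, and \(\xi_\sigma\) is the
representation on \(\ell^2(G/G_\sigma)\) by evaluation on the orbit of the
barycentre.

Let \(L\) be the restriction of \([\varphi^*]\otimes\Eul_X\) to \(C_0(O)\).
Then \(p_X^*L\) is the family of evaluations at the points \(\varphi(t)\),
\(t\in X\). Pulling back along \(\psi\), we see that \(p_{N'}^*L\) is the
restriction of \(f^*\Delta_{N'}\) to \(C_0(O)\). Since
\(\Theta\otimes_{\mathsf P}D=1\), we have \(\PD^{-1}(p_{N'}^*L)=L\otimes D\).
Hence the restriction of \(\Lef(f)\) to \(C_0(O)\) is
\(\Theta|_O\otimes(L\otimes D)=L\).

Thus \(\Eul_X(x)=y\otimes L\) is the sum of the terms
\(n_\sigma\ind_{G_\sigma}(y|_\sigma)\). These vanish in odd degree because
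\(\K_1(C^*G_\sigma)=0\). If \(n_\sigma\ne0\), then the barycentre of \(\sigma\)
is \(f(t)\) for some \(t\in\sigma\). It is joined to \(\varphi\psi(t)\) in
\(N^{G_\sigma}\), so that \(y|_\sigma=r_{G_\sigma}(x)\). This proves
\eqref{eq:Euler}.

In the cocompact case, \(\psi\) is proper and \(\psi\varphi\) is properly
\(G\)-homotopic to the identity. So \(\Eul_X=[\psi^*]\otimes\Lef(f)\), which
gives the last assertion.
\end{proof}

For a conjugacy class \((g)\), let \(\tr_g\colon\Ktop_0(G)\to\C\) be the
assembly map to \(\K_0(\ell^1G)\) \cite{Laf} followed by the trace that sums
the coefficients over \((g)\). For \(g\) of finite order, let \(x(g)\) be the
value at \(g^{-1}\) of the character of \(r_{\langle g\rangle}(x)\). This is a
class function of \(g\).

\begin{lemma}\label{lem:traces}
If \(X\) is not cocompact, then \(\dim=0\) and \(\tr_1\circ\Eul_X=0\). If \(X\)
is cocompact and \(g\) has finite order, then the centraliser \(C_G(g)\) is of
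type FP over \(\Q\), and
\[
\sum_\sigma n_\sigma/|G_\sigma|=\chi(G),\qquad
\tr_g\Eul_X(x)=\chi(C_G(g))\,x(g).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Euler},
\(\tr_g\Eul_X(x)=x(g)\sum_\sigma n_\sigma|G_\sigma\cap(g)|/|G_\sigma|\). If
\(X\) is not cocompact, some point of \(X\) is mapped outside \(O\), so that
\(x(1)=\dim x=0\).

Let \(X\) be cocompact. The rational chain complex of \(N'\) is a finite
complex of finitely generated projective \(\Q G\)-modules. Through \(\varphi\)
and \(\psi\), it dominates the singular complex of \(X\), which is a projective
resolution of \(\Q\). Hence \(G\) is of type FP over \(\Q\). The alternating
sum of the von Neumann traces of \(f_*\simeq\varphi_*\psi_*\) is
\(\sum n_\sigma/|G_\sigma|\). By homotopy invariance and the trace property, it
equals the same sum for \(\psi_*\varphi_*\simeq\mathrm{id}\) on a finite
resolution, which is \(\chi(G)\).

Now apply this argument to \(C_G(g)\) acting on \(X^g\) and \((N')^g\). The
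\(C_G(g)\)-orbits of \(g\)-fixed simplices in \(G\sigma\) correspond to the
\(G_\sigma\)-conjugacy classes in \(G_\sigma\cap(g)\), and their stabilisers
are conjugate to the centralisers in \(G_\sigma\). Together they contribute
\(n_\sigma|G_\sigma\cap(g)|/|G_\sigma|\) to \(\chi(C_G(g))\).
\end{proof}

\section{The Gysin sequence in the general case}

\begin{proof}[Proof of Theorem~\ref{the:Gysin}]
Let \(X\) be cocompact. L\"uck and Oliver \cite[Section~2]{LO} show that a
cocompact proper \(G\)-complex carries a non-zero \(G\)-vector bundle whose
fibres are multiples of the regular representations of the stabilisers. Pulling
it back along \(\varphi\), we see that \(d(X)\) exists. For regular \(x\),
\eqref{eq:Euler} and Lemma~\ref{lem:traces} give
\[
\Eul_X(x)=\sum_\sigma n_\sigma\frac{\dim x}{|G_\sigma|}\,\pnt
=\chi(G)\dim(x)\,\pnt.
\]
The image of \(\pnt\) in \(\Ktop_0(G,C(\partial X))\) assembles to \([1_A]\).
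So (a) follows from \eqref{eq:abstract}.

In the situation of (b), \(k[1_A]=0\) implies \(k\,\pnt=\Eul_X(x)\) for some
\(x\). If \(k\neq0\), applying \(\tr_1\) shows that \(X\) is cocompact and
\(k=\chi(G)\dim x\). Applying \(\tr_g\) for \(g\ne1\) gives
\(\chi(C_G(g))x(g)=0\). Under the assumption on centralisers, \(x\) is
therefore regular. This proves (b).

The exact sequence in (c) and the formulas for \(\Eul_X\) follow from
\eqref{eq:abstract}, Proposition~\ref{pro:Euler} and Lemma~\ref{lem:traces}. It
remains to split the sequence for torsion-free \(G\) and cocompact \(X\). We
work in the triangulated category \(\KK^G\) of \cite{MN}. By excision, we may
replace \(C(\partial X)\) in \eqref{eq:abstract} by the cone of \(\iota\). By
Proposition~\ref{pro:Euler}, \([\iota]\) factors as
\[
C_0(X)\to C_0(G)\xrightarrow{\chi(G)\beta}C(\bar X),
\]
where \(\beta\) sends the generator of \(\Ktop_*(G,C_0(G))=\Z\) to \(\pnt\). If
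\(\chi(G)=0\), the triangle of \(\iota\) splits. Otherwise, \(\chi(G)\beta\) is
injective on \(\Ktop_*\), so its cone has topological \(\K\)-theory
\(\Ktop_*(G)/\langle\chi(G)\pnt\rangle\). The factorisation gives a morphism
between the two cones that is compatible with the maps from \(C(\bar X)\). It
induces a retraction of \(\Ktop_*(G,C(\partial X))\) onto the image of
\(\Ktop_*(G)\).
\end{proof}

\section{A small cancellation group}\label{sec:group}

Let \(\Sigma\) be the closed oriented surface of genus two and
\(\Lambda=\pi_1\Sigma\), with standard generators \(a_1,\dots,a_4\). Let
\[
\hat\Lambda=\langle a_1,\dots,a_4,\zeta\mid
[a_1,a_2][a_3,a_4]=\zeta,\ \zeta\text{ central}\rangle
\]
be the central extension of \(\Lambda\) by \(\Z\) with Euler number \(\pm1\).

\subsection{A labelled graph}

Let \(p_n\) be the least prime above \(2^n\). Let \(\Omega_n\) be the Cayley
graph of \(\mathrm{SL}_2(\mathbb F_{p_n})\) for the generators
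\(\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)\) and
\(\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)\). Then
\(8^n\le|\Omega_n|\le8^{n+1}\). For large \(n\), these graphs are connected and
\(4\)-regular, have a uniform spectral gap by Selberg's theorem \cite{Lub}, and
have girth at least \(cn\) \cite{Mar}. We take \(c\le1/3\) rational.

Start with \(\bigsqcup_{n\ge n_0}\Omega_n\) for a large \(n_0\), and call \(n\)
the \emph{level} of a vertex of \(\Omega_n\). For \(n=n_0,n_0+1,\dots\) in
turn, add \(8^n/4\) directed edges of each type \(i\in\{0,\dots,4\}\). Those of
type \(0\) go from \(\Omega_n\) to \(\Omega_{n+1}\), and the others go from
\(\Omega_n\) to itself. Edges of the same type must have distinct sources and
distinct targets, so all degrees are at most \(14\). Each new edge must join
vertices at distance greater than \(n/2\) in the current graph. This is
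possible because \(14^{n/2+1}<8^n/2\). Call the resulting connected graph
\(\Omega\), and its vertex set \(\Omega^0\).

By considering the edge that was added last, we see that a cycle of \(\Omega\)
has length at least \(c\) times its highest level. A non-trivial reduced closed
path of length \(k\) through a vertex of level \(n\) contains a cycle, so that
\(k\ge c(n-k)\). Put \(\varepsilon=c/2000\), and let \(r(x)\) be
\(\varepsilon\) times the level of \(x\). We enlarge \(n_0\) so that \(r\ge1\).
Then
\begin{equation}\label{eq:girth}
\text{non-trivial reduced closed paths through \(x\) have length}
\ \ge1000\,r(x).
\end{equation}
The same holds in every covering of \(\Omega\). Hence \(B(x,300r(x))\) spans a
tree. Moreover, \(0.9r(x)\le r(y)\le1.1r(x)\) if \(d(x,y)\le100r(x)\).

A \emph{labelling} orients each edge and assigns to it a letter of a finite set
\(S\). Paths are then labelled by words in \(S^{\pm1}\). It is \emph{reduced}
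if reduced paths have reduced labels. The next lemma adapts Osajda's use of the
local lemma \cite{Osa} to a connected graph.

\begin{lemma}\label{lem:label}
There is a computable reduced labelling of \(\Omega\) such that a reduced path
that starts at \(x\) and has length at least \(r(x)\) is determined by its
label.
\end{lemma}

\begin{proof}
Letters have four components. The first is a proper edge colouring, and edges
are oriented arbitrarily. This makes the labelling reduced. It also ensures
that distinct paths \(p,q\) with the same first component use different
unoriented edges at each step. It suffices to distinguish such reduced paths
when \(p\) starts at level \(n\), \(q\) starts at level at least \(n\), and
both have length \(k=\lceil\varepsilon n\rceil\). They are simple by
\eqref{eq:girth}.

For \(i\in\Z/3\), an \emph{\(i\)-block} is the subgraph spanned by the levels
in \([2^j,2^{j+3})\), where \(j\equiv i\). The levels on each of \(p,q\) cross
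at most one power of two. So there is an \(i\) such that each of them lies in
an \(i\)-block. We use one component with \(L\) colours for each \(i\), and
colour the \(i\)-blocks in increasing order. Edges between blocks are coloured
arbitrarily.

Colour the current block uniformly at random. There is a bad event for each
pair \((p,q)\) with \(q\) in this block and \(p\) in this or an earlier block,
namely, that they get the same colours. Its probability is at most
\(L^{-k/2}\), since each edge occurs in at most two of the \(k\) equations. An
edge of the block occurs in at most \(C^k\) events of length \(k\), with \(C\)
depending only on \(\varepsilon\). Indeed, if it lies on one of the paths, then
the other starts at level at most \(8k/\varepsilon\).

Give events of length \(k\) the weight \((4C)^{-k}\). Each involves at most
\(2k\) edges, and \(\prod_{l\ge1}(1-(4C)^{-l})^{C^l}\ge1/2\). So the Lov\'asz
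local lemma applies if \(L^{-k/2}\le(4C)^{-k}4^{-k}\), that is, if
\(L\ge(16C)^2\). A good colouring of each block is found by a finite search.
\end{proof}

Let \(\hat Y\to\Omega\) be the covering with vertex set
\(\hat\Lambda\times\Omega^0\) in which an edge \(x\to y\) of type \(i\ge1\)
lifts to \((\lambda,x)\to(\lambda a_i,y)\), while all other edges preserve the
first coordinate. Put \(Y=\hat Y/\langle\zeta\rangle\). Both graphs are
connected, and \(\Lambda\) acts freely on \(Y\) from the left. They inherit the
labelling and the function \(r\). Define
\[
G=\langle S\mid\text{labels of closed paths in }Y\rangle.
\]

\subsection{The geometry of the sheets}

A \emph{piece} is a reduced path in \(Y\) whose label is also carried by a path
that is not its image under a label-preserving automorphism. By
Lemma~\ref{lem:label}, a piece starting at \(x\) is shorter than \(r(x)\). So
it is shorter than a sixth of any simple cycle containing it. This is the
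condition \(Gr'(1/6)\). We use three standard results, all in
\cite[Section~2]{GS}. The first two are consequences of this condition, and the
third is due to Strebel.
\begin{enumerate}
\item[(S1)] Any label-preserving map from \(Y\) to the Cayley graph of \(G\) is
an isometric embedding with convex image.
\item[(S2)] Each null word bounds a \emph{reduced} diagram: its faces are
labelled by simple cycles of \(Y\), and its interior arcs are pieces.
\item[(S3)] Consider a disc diagram with at least two faces whose boundary is
divided into two sides. Suppose that each interior face has at least seven
maximal arcs. Suppose also that each face with exactly one exterior arc, lying
in one side, has at least four interior arcs. Then a face with an exterior arc
contained in neither side has exactly one interior arc.
\end{enumerate}

Fix \(x_0\in\Omega_{n_0}\), and embed \(Y\) in the Cayley graph so that
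\((1,x_0)\) goes to \(1\). The orbit of this vertex is a subgroup of \(G\),
which we identify with \(\Lambda\). It acts on \(Y\) by left multiplication. We
write \(t_x\in G\) for the vertex \((1,x)\).

The translates \(gY\) are called \emph{sheets}, and each carries its own
function \(r\). By Lemma~\ref{lem:label}, the sheets correspond bijectively to
\(G/\Lambda\). A reduced path that starts at \(v\) and lies in two sheets is
shorter than \(r(v)\), measured in either sheet. The sheets through \(1\) are
the \(t_x^{-1}Y\) for \(x\in\Omega^0\), and these are distinct.

Call \(y\in Y\) an \emph{entry point} of \(g\in G\) if some geodesic from \(g\)
to \(y\) meets \(Y\) only in \(y\).

\begin{lemma}\label{lem:entry}
Any two entry points \(y,y'\) of \(g\) satisfy \(d(y,y')<r(y)\).
\end{lemma}

\begin{proof}
Let \(y\ne y'\), and let \(\gamma,\gamma'\) be the corresponding geodesics.
After deleting initial segments, we may assume that they meet only at their
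origin. If \(\beta\) is a simple path in \(Y\) from \(y\) to \(y'\), then the
loop \(\gamma\beta\gamma'^{-1}\) is simple and bounds a reduced disc diagram.
Among all reduced disc diagrams with boundary of this form, where \(\beta\) may
now be any path in \(Y\), choose one with the fewest faces.

Each face maps to a simple cycle in a sheet. Suppose that a face with an edge
on \(\beta\) lies in \(Y\). It meets \(\gamma\cup\gamma'\) at most in \(y,y'\).
Between its first and last vertex on \(\beta\), we may reroute \(\beta\) along
the arc of this face that separates it from \(\gamma\cup\gamma'\). This gives a
smaller diagram, a contradiction. So all arcs in which faces meet \(\beta\) are
pieces.

Glue an auxiliary face along \(\beta\), with an exterior arc of two new edges.
Divide the new boundary into two sides at the origin of \(\gamma\) and at the
middle of this arc. For an original face, each interior arc is shorter than a
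sixth of the perimeter. An exterior arc in one side is geodesic, hence at most
half of the perimeter. Thus (S3) applies and shows that \(\beta\) is a single
arc. So \(\beta\) is a piece.
\end{proof}

Choose a \(\Lambda\)-equivariant map \(\pi\colon G\to Y\) that sends \(g\) to a
nearest vertex of \(Y\). Then \(\pi(g)\) is an entry point of \(g\). We say
that \(v\in Y\) is \emph{far in \(Y\)} for \(g\) if \(d(v,\pi(g))\ge3r(v)\).
This notion is transported to all sheets by translation.

\begin{lemma}\label{lem:far}
For \(g,v\in G\), there is at most one sheet through \(v\) in which \(v\) is
far for \(g\).
\end{lemma}

\begin{proof}
Fix a geodesic from \(g\) to \(v\). By convexity, it meets a sheet through
\(v\) in a terminal segment, which begins at an entry point. If this segment is
shorter than \(r(v)\), then Lemma~\ref{lem:entry} shows that \(v\) is not far
in this sheet. If \(v\) were far in two sheets, the shorter of the two segments
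would lie in both and would be too long to do so.
\end{proof}

\begin{lemma}\label{lem:aspherical}
The group \(G\) has a recursive presentation with finitely many generators
whose presentation complex is aspherical.
\end{lemma}

\begin{proof}
The labelling maps \(\Omega\) to the wedge of circles indexed by \(S\). The
edge types map \(\Omega\) to \(\Sigma\). The double mapping cylinder of these
maps has fundamental group \(G\), because \(\pi_1\Omega\to\Lambda\) is onto
with kernel \(\pi_1Y\). Using a computable spanning tree of \(\Omega\), we see
that it is homotopy equivalent to the complex of a presentation on
\(S\cup\{a_i\}\). This has the surface relation and one relation for each edge
outside the tree. The set of cyclically reduced relators is recursive, since
their lengths grow with the level by \eqref{eq:girth}.

The universal cover is homotopy equivalent to the Cayley graph with a cone on
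each sheet. This is a simply connected \(2\)-complex. To see that it is
contractible, we must show that non-zero \(1\)-cycles \(z_1,\dots,z_j\) in
distinct sheets cannot have sum zero. Let \(v\) be a vertex of their supports
at maximal distance from \(1\). We claim that \(v\) is far for \(1\) in the
sheet of every \(z_i\) whose support contains it. Then there is only one such
\(i\) by Lemma~\ref{lem:far}, and the sum is non-zero.

Suppose that \(v\) is not far in this sheet. Put \(r=r(v)\), and let \(o\) be
the chosen nearest vertex to \(1\) in the sheet, so that \(d(v,o)<3r\). Since
\(B(v,20r)\) spans a tree, the support of \(z_i\) has a vertex \(v'\) outside
this ball. A geodesic from \(1\) to \(v'\) enters the sheet within \(1.1r\) of
\(o\). Hence \(d(1,v')\ge d(1,o)+15r>d(1,v)\), a contradiction.
\end{proof}

\section{A contractible \(G\)-space}\label{sec:space}

Let \(\Prob\) be the set of finitely supported probability measures on \(G\),
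with the \(\ell^1\)-metric. For finite \(F\subset G\), let \(M(F)\) be the
compact set of positive measures \(\sigma\) on \(F\) of mass \(|\sigma|\le1\).
Put
\[
h_\sigma\colon\Prob\to\Prob,\qquad h_\sigma(\nu)=\sigma+(1-|\sigma|)\nu.
\]
Then \(h_\sigma h_{\sigma'}=h_{\sigma+(1-|\sigma|)\sigma'}\) and
\(gh_\sigma g^{-1}=h_{g\sigma}\).

Let \(\Alg\subset\ell^\infty(\Prob)\) consist of all \(f\) for which
\(\sigma\mapsto f\circ h_\sigma\) is norm continuous on each \(M(F)\). This is
a unital \(C^*\)-algebra, invariant under \(G\) and all \(h_\sigma\). It
contains all bounded uniformly continuous functions. Call a unital
\(C^*\)-subalgebra \emph{admissible} if it is separable and invariant under
\(G\) and all \(h_\sigma\).

\begin{lemma}\label{lem:admissible}
Every countable subset of \(\Alg\) lies in an admissible subalgebra. The
spectrum of an admissible subalgebra is a contractible compact metrisable
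\(G\)-space.
\end{lemma}

\begin{proof}
For \(f\) in a countable set, the functions \(f\circ g\circ h_\sigma\) form a
separable set that is invariant under \(G\) and all \(h_\sigma\). The
endomorphisms \(f\mapsto f\circ h_{t\delta_1}\), \(t\in[0,1]\), form a homotopy
from the identity to evaluation at \(\delta_1\).
\end{proof}

We represent \(\Alg\rcross G\) faithfully by families
\((T_\nu)_{\nu\in\Prob}\) of operators on \(\ell^2G\). The element
\(\sum f_su_s\) has matrix entries \(T_\nu(g,gs)=f_s(g^{-1}\nu)\). We do the
same for \(\Alg\rcross\Lambda\), and write
\(j\colon\Alg\rcross\Lambda\to\Alg\rcross G\) for the inclusion.

For \(\nu\in\Prob\) and \(y\in Y\), put
\[
\bar\nu=\pi_*\nu,\qquad w(\nu,y)=1-\bar\nu\bigl(B(y,3r(y))\bigr),\qquad
m(\nu)=\inf_{y\in Y}w(\nu,y).
\]
The function \(m\) is \(\Lambda\)-invariant and \(1\)-Lipschitz. It measures
how far \(\bar\nu\) is from being concentrated.

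\begin{definition}\label{def:tame}
Let \(f_\nu(x,y)\) be a function of \(\nu\in\Prob\) and of pairs \((x,y)\) of
vertices of \(Y\). It is \emph{tame} if it is bounded and
\(\Lambda\)-invariant, vanishes for \(d(x,y)\) greater than some constant, and
has the following property. For each finite \(F\subset G\), the functions
\[
M(F)\ni\sigma\mapsto f_{h_{x\sigma}(\nu)}(x,y),
\]
for all \(\nu,x,y\), are uniformly equicontinuous. Here \(x\sigma\) is the left
translate of \(\sigma\) by \(x\in G\). Functions of one vertex, or of an
oriented edge, are regarded as functions of pairs that vanish elsewhere.
\end{definition}

In this definition, we may replace \(x\sigma\) by \(x'\sigma\) for any vertex
\(x'\) at bounded distance from \(x\), since \(F\) may be enlarged. As \(Y\)
has bounded degree, tame functions form a \(*\)-algebra of bounded families of
operators on \(\ell^2Y\). Let \(\Bt\) be its closure. Let \(\It\) be the
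closure of the ideal of tame functions that vanish whenever
\(m(\nu)\le1/8\). Let \(P_0\in\Bt\) be the projection onto
\(\ell^2\Lambda\subset\ell^2Y\). Then \(P_0\Bt P_0=\Alg\rcross\Lambda\).

\begin{proposition}\label{pro:packing}
There are a Hilbert space \(\mathcal H\), a projection \(e\) of rank one on it,
and a \(*\)-homomorphism
\(\Pi\colon\It\to(\Alg\rcross G)\otimes\mathbb K(\mathcal H)\) such that
\(\Pi(T)=j(T)\otimes e\) for \(T\in P_0\It P_0\).
\end{proposition}

\begin{proof}
For \(x\in\Omega^0\), put \(w_x(\nu)=w(t_x\nu,t_x)\). This is the \(\nu\)-mass
of the set of \(g\) for which \(1\) is far in \(t_x^{-1}Y\). These sets are
disjoint by Lemma~\ref{lem:far}. Enumerate \(\Omega^0\), and lay consecutive
intervals \(I_x(\nu)\) of lengths \(w_x(\nu)\) in \([0,1]\). Their end points
are \(1\)-Lipschitz in \(\nu\).

Let \(\mathcal H=\C\eta\oplus L^2[0,1]\), and let \(e\) project onto the unit
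vector \(\eta\). Put
\[
\eta_{x_0}(\nu)=\eta,\qquad
\eta_x(\nu)=\max\{w_x(\nu),1/8\}^{-1/2}\,1_{I_x(\nu)}\quad(x\ne x_0).
\]
For fixed \(\nu\), these vectors are orthogonal, and \(\|\eta_x(\nu)\|=1\) if
\(w_x(\nu)\ge1/8\). They all lie in one compact subset of \(\mathcal H\), and
they are uniformly equicontinuous in \(\nu\).

Write \([y]\in\Omega^0\) for the image of \(y\in Y\). Define
\[
J_{g,\nu}\colon\ell^2Y\to\ell^2G\otimes\mathcal H,\qquad
\delta_y\mapsto\delta_{gy}\otimes\eta_{[y]}\bigl((gy)^{-1}\nu\bigr).
\]
We have \(w_{[y]}((gy)^{-1}\nu)=w(g^{-1}\nu,y)\ge m(g^{-1}\nu)\). So
\(J_{g,\nu}\) is an isometry if \(m(g^{-1}\nu)\ge1/8\). Different cosets
\(g\Lambda\) give orthogonal ranges. Therefore
\[
\Pi(T)_\nu=\sum_{g\Lambda\in G/\Lambda}J_{g,\nu}\,T_{g^{-1}\nu}\,J_{g,\nu}^*
\]
defines a \(*\)-homomorphism from \(\It\) to \(G\)-equivariant families of
operators. It has the stated form on \(P_0\It P_0\).

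Let \(T\) be tame and vanish for \(m\le1/8\). The entry of \(\Pi(T)_\nu\) at
\((1,s)\) is
\[
\sum_{x\colon t_xs\in Y}T_{t_x\nu}(t_x,t_xs)\,
|\eta_x(\nu)\rangle\langle\eta_{[t_xs]}(s^{-1}\nu)|.
\]
By (S1), it vanishes for all but finitely many \(s\). A non-zero term has
\(w_x(\nu)>1/8\), so there are fewer than eight of them for each \(\nu\). Since
\(t_xh_\sigma=h_{t_x\sigma}t_x\), tameness says that all terms, evaluated at
\(h_\sigma(\nu)\), are uniformly equicontinuous in \(\sigma\in M(F)\). Hence so
is the sum. Its values lie in a compact subset of \(\mathbb K(\mathcal H)\), so
it belongs to \(\Alg\otimes\mathbb K(\mathcal H)\). Thus \(\Pi\) has the
required range.
\end{proof}

\section{Vanishing of the unit class}\label{sec:vanishing}

\subsection{A line bundle}

We now construct a line bundle together with a trivialisation where \(m\) is
small. The trivialisation has to be tame, and this requires a correction near
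the place where \(\bar\nu\) concentrates. A hat denotes a lift from \(Y\) to
\(\hat Y\).

\begin{proposition}\label{pro:phase}
There are a \(\hat\Lambda\)-invariant real function
\(\Phi_\nu(\hat x,\hat y)\) on \(\Prob\times\hat Y\times\hat Y\) and a tame
function \(z_\nu(x)\) with \(|z|\le1\) such that:
\begin{enumerate}
\item[(i)] \(\Phi_\nu(\hat x,\hat y)+\Phi_\nu(\hat y,\hat v)
=\Phi_\nu(\hat x,\hat v)\) and \(\Phi_\nu(\hat x,\zeta\hat x)=1\);
\item[(ii)] the restriction of \(\Phi\) to the edges of \(\hat Y\) is a tame
function of the edges of \(Y\);
\item[(iii)] if \(m(\nu)\le1/8\), then \(|z_\nu|=1\) and
\(z_\nu(y)=\ee(\Phi_\nu(\hat x,\hat y))\,z_\nu(x)\) for all \(x,y\).
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the uncorrected cocycle.}
A Fuchsian representation of \(\Lambda\) lifts to a homomorphism from
\(\hat\Lambda\) to the universal cover of \(\mathrm{PSL}_2(\R)\) that maps
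\(\zeta\) to a non-trivial central element. A multiple of the translation
number is then a quasimorphism \(q\colon\hat\Lambda\to\R\) with
\(q(\zeta\lambda)=q(\lambda)+1\). Put
\(Q((\lambda,x),(\lambda',x'))=q(\lambda^{-1}\lambda')\). Choose \(D\) that
bounds both the defect of \(q\) and the values of \(|Q|\) on edges. Define
\[
\phi_\nu(\hat x,\hat y)=\sum_{v\in Y}\bar\nu(v)
\bigl(Q(\hat v,\hat y)-Q(\hat v,\hat x)\bigr).
\]
This does not depend on the lifts \(\hat v\), is invariant, and satisfies (i).
Each bracket differs from \(Q(\hat x,\hat y)\) by at most \(D\). Hence
\begin{equation}\label{eq:phi}
|\phi_\nu(\hat x,\hat y)|\le2D\,d(\hat x,\hat y),\qquad
|\phi_\nu(\hat x,\hat y)-\phi_{\nu'}(\hat x,\hat y)|\le D\|\nu-\nu'\|.
\end{equation}
If \(d(y,x)<300r(y)\), we write \(\phi_\nu(y,x)\) for the value on the end
points of a lift of the unique geodesic from \(y\) to \(x\).

\emph{Step 2: localising a concentrated measure.}
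Let \(m(\nu)<1/4\). Then \(\nu\) has a \emph{centre}, that is, a vertex \(v\)
with \(\bar\nu(B(v,3r))>3/4\), where \(r=r(v)\). Consider the weights
\[
\bar\nu(y)\cdot\max\bigl\{0,\ 2\bar\nu(B(y,8r(y)))-\bar\nu(B(y,40r(y)))\bigr\}.
\]
For \(y\in B(v,3r)\), the second factor is at least \(1/2\), because
\(B(y,8r(y))\) contains \(B(v,3r)\). For \(12r\le d(v,y)\le30r\), it is zero,
because \(B(v,3r)\) misses \(B(y,8r(y))\) and lies in \(B(y,40r(y))\). Let
\(\omega_\nu\) be the probability measure obtained by restricting these weights
to \(B(v,12r)\) and normalising.

Any other centre \(v'\) has \(d(v,v')<7r\), so that
\(B(v',12r(v'))\subset B(v,30r)\). Hence \(\omega_\nu\) does not depend on the
centre. We record two further properties.
\begin{itemize}
\item On measures with a common centre, \(\omega_\nu\) is Lipschitz in \(\nu\)
with an absolute constant, since the weights have total mass at least \(3/8\).
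\item The measure \(\omega_\nu\) depends only on the restriction of \(\bar\nu\)
to \(B(v,60r)\), and does not change when this restriction is rescaled.
\end{itemize}

\emph{Step 3: the correction.}
Let \(\kappa(y,x)\) be \(1\) for \(d(y,x)\le100r(y)\), \(0\) for
\(d(y,x)\ge200r(y)\), and linear in the distance in between. For
\(m(\nu)<1/4\), put
\[
\rho_\nu(x)=\sum_y\omega_\nu(y)\,\kappa(y,x)\,\phi_\nu(y,x).
\]
For an edge \((x,x')\), \eqref{eq:phi} gives
\begin{equation}\label{eq:rho}
|\rho_\nu(x')-\rho_\nu(x)|\le
\sum_y\omega_\nu(y)\Bigl(2D+\frac{2D\cdot201r(y)}{100r(y)}\Bigr)\le7D.
\end{equation}
Fix a Lipschitz function \(\tau\colon[0,1]\to[0,1]\) that is \(1\) on
\([0,1/8]\) and \(0\) on \([1/5,1]\). Define
\begin{align*}
\Phi_\nu(\hat x,\hat y)&=\phi_\nu(\hat x,\hat y)
-\tau(m(\nu))\bigl(\rho_\nu(y)-\rho_\nu(x)\bigr),\\
z_\nu(x)&=\tau(m(\nu))\,
\ee\Bigl(\sum_y\omega_\nu(y)\phi_\nu(\hat y,\hat x)-\rho_\nu(x)\Bigr),
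\end{align*}
where terms with the factor \(\tau\) are zero for \(m(\nu)\ge1/5\). In the
second formula, the \(\hat y\) are taken in one connected lift of the tree
spanned by the support of \(\omega_\nu\). Changing this lift or \(\hat x\)
changes the sum by an integer. So \(z\) is well defined and invariant.
Properties (i) and (iii) are immediate, and \(\Phi\) is bounded on edges by
\eqref{eq:phi} and \eqref{eq:rho}.

\emph{Step 4: tameness.}
Let \(F\) lie in the closed ball of radius \(R\) about \(1\). Then \(\pi(xF)\)
lies within distance \(2R\) of \(x\) for each \(x\in Y\). Fix an edge
\((x,x')\), and let \(\nu_i=h_{x\sigma_i}(\nu)\) with \(\sigma_i\in M(F)\) for
\(i=1,2\). Put \(\delta=\|\nu_1-\nu_2\|\le2\|\sigma_1-\sigma_2\|\), and assume
\(\delta<1/20\). We show that the values of \(z(x)\), and of \(\Phi\) on the
edge, at \(\nu_1\) and \(\nu_2\) differ by at most a constant times \(\delta\).
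The constant will depend only on \(R\), \(D\) and \(\tau\).

If both \(m(\nu_i)\ge1/5\), this follows from \eqref{eq:phi}. Otherwise,
\(\nu_1\) and \(\nu_2\) have a common centre \(v\). Put \(r=r(v)\). There are
three cases.

Suppose that \(r\le R\). The summands \(\kappa\phi\) in \(\rho\) are bounded by
\(440DR\). In the formula for \(z\), write
\(\phi(\hat y,\hat x)=\phi(\hat y,\hat v)+\phi(\hat v,\hat x)\). The first term
is bounded by \(24DR\), and the second does not depend on \(y\). The estimate
follows from \eqref{eq:phi} and the Lipschitz property of \(\omega\).

Suppose that \(r>R\) and \(d(x,v)\le65r\). Then \(\kappa(y,x)=\kappa(y,x')=1\)
for all \(y\) in the support of \(\omega_{\nu_i}\). All relevant geodesics lie
in the tree spanned by \(B(v,300r)\). Hence, for both measures,
\(z(x)=\tau(m)\), and \(\Phi=(1-\tau(m))\phi\) on the edge. The estimate
follows from \eqref{eq:phi}.

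Suppose that \(r>R\) and \(d(x,v)>65r\). Then \(\pi(xF)\) misses \(B(v,60r)\).
On this ball, \(\bar\nu_1\) and \(\bar\nu_2\) are positive multiples of
\(\bar\nu\). So \(\omega_{\nu_1}=\omega_{\nu_2}\). Only \(\phi\) and
\(\tau(m)\) change, and the estimate follows from \eqref{eq:phi} and
\eqref{eq:rho}.
\end{proof}

Let \(\Roe\subset\Bt\) be the closure of the tame functions that do not depend
on \(\nu\). It is the algebra generated by the bounded \(\Lambda\)-invariant
operators of finite propagation on \(\ell^2Y\), and
\(P_0\Roe P_0=\Cred\Lambda\). For \(T\in\Roe\), put
\[
\vartheta(T)_\nu(x,y)=\ee\bigl(\Phi_\nu(\hat y,\hat x)\bigr)\,T(x,y).
\]
For fixed \(\nu\), this is conjugation by a diagonal unitary, by (i). By (ii),
\(\vartheta(T)\) is tame if \(T\) has finite propagation. So
\(\vartheta\colon\Roe\to\Bt\) is a \(*\)-homomorphism. It maps
\(\Cred\Lambda\) to \(\Alg\rcross\Lambda\).

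\begin{lemma}\label{lem:twist}
Let \(b\in\K_0(\Cred\Lambda)\) be the image of the Dirac class
\([\Sigma]\in\K_0(\Sigma)\) under assembly. Then \(\vartheta_*(b)-b=\pm[1]\) in
\(\K_0(\Alg\rcross\Lambda)\).
\end{lemma}

\begin{proof}
Let \(\hat o=(1,x_0)\). The functions
\(\nu\mapsto\Phi_\nu(\lambda\hat o,\hat o)\), \(\lambda\in\hat\Lambda\), belong
to \(\Alg\) by (i) and (ii). Choose an admissible subalgebra \(C(Z)\) that
contains them. They form a real cocycle, and so define an action of
\(\hat\Lambda\) on \(Z\times\R\) in which \(\zeta\) translates by \(\pm1\).
Dividing by \(\zeta\), we get a \(\Lambda\)-equivariant circle bundle over
\(Z\). The restriction of \(\vartheta\) to \(\Cred\Lambda\) is the descent of
the associated line bundle, or its dual, viewed as a class
\([L]\in\KK^\Lambda_0(\C,C(Z))\).

Since \(Z\) is contractible, there is a \(\Lambda\)-map
\(f\colon\tilde\Sigma\to Z\). The unit map induces an isomorphism
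\(\K_0(\Sigma)\cong\Ktop_0(\Lambda,C(Z))\), whose inverse is given by pulling
back along \(f\). Under this isomorphism, the product with \([L]\) becomes the
cap product with the line bundle \(f^*L/\Lambda\) on \(\Sigma\). Its circle
bundle is \((\tilde\Sigma\times\R)/\hat\Lambda\), so it has degree \(\pm1\).
The cap product therefore sends \([\Sigma]\) to \([\Sigma]\pm\pnt\). Now apply
the assembly map, which is natural for morphisms in \(\KK^\Lambda\).
\end{proof}

\subsection{The swindle}

\begin{lemma}\label{lem:swindle}
The inclusion \(\Cred\Lambda=P_0\Roe P_0\subset\Roe\) induces the zero map on
\(\K_0\).
\end{lemma}

\begin{proof}
Let \(\xi_0=\delta_{x_0}\). For \(k\ge1\), let \(\xi_k\) be the constant unit
vector on \(\Omega_{n_0+k}\). Define an isometry
\[
V\colon\ell^2\Lambda\otimes\ell^2\N\to\ell^2Y,\qquad
\delta_\lambda\otimes\delta_k\mapsto\delta_\lambda\otimes\xi_k.
\]
The projection \(P=VV^*-P_0\) is the spectral projection for the eigenvalue
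\(4\) of the adjacency operator of
\(\Lambda\times\bigsqcup_{n>n_0}\Omega_n\). The spectral gap gives
\(P\in\Roe\).

Let \(E_i\in\Roe\) be the partial isometry along the edges of type \(i\). For
\(i\ge1\), the operator \(V^*PE_iPV\) maps \(\delta_\lambda\otimes\delta_k\) to
a multiple of \(\delta_{\lambda a_i}\otimes\delta_k\). For \(i=0\), it maps it
to a multiple of \(\delta_\lambda\otimes\delta_{k+1}\). For \(k\ge1\), the
multiples lie in \([1/256,1]\), by the number of edges that we added. We may
divide by them, because bounded functions of the level belong to \(\Roe\). The
missing terms for \(k=0\) are invariant operators of finite propagation. Hence
\(\Roe\) contains \(V(a\otimes1)V^*\) for all \(a\in\Cred\Lambda\), and
\(V(1\otimes s)V^*\), where \(s\) is the unilateral shift.

A projection \(p\) over \(\Cred\Lambda\) is included as
\(V(p\otimes1)V^*-V(p\otimes ss^*)V^*\). This is a difference of two equivalent
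projections over \(\Roe\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:contractible}]
Regard \(z\) as a diagonal element of \(\Bt\), and form the unitary
\[
U=\begin{pmatrix}z&-\sqrt{1-|z|^2}\\ \sqrt{1-|z|^2}&\bar z\end{pmatrix}
\in M_2(\Bt).
\]
It commutes with \(P_0\). Define \(*\)-homomorphisms \(\Roe\to M_2(\Bt)\) by
\[
\alpha_0(T)=U(T\oplus0)U^*,\qquad\alpha_1(T)=\vartheta(T)\oplus0.
\]
By Proposition~\ref{pro:phase}(iii), they agree where \(m\le1/8\). So they
agree modulo \(M_2(\It)\), and the pair induces a map
\(\alpha\colon\K_0(\Roe)\to\K_0(\It)\). The same pair restricts to the corners
and gives \(\alpha'\colon\K_0(\Cred\Lambda)\to\K_0(P_0\It P_0)\).

By Lemma~\ref{lem:twist}, the image of \(\alpha'(b)\) in
\(\K_0(\Alg\rcross\Lambda)\) is \(\vartheta_*(b)-b=\pm[1]\). Its image in
\(\K_0(\It)\) is obtained by applying \(\alpha\) to the image of \(b\) in
\(\K_0(\Roe)\). This is zero by Lemma~\ref{lem:swindle}.
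Proposition~\ref{pro:packing} now gives
\[
\pm[1]=j_*\alpha'(b)=\Pi_*(0)=0\qquad\text{in }\K_0(\Alg\rcross G).
\]
By Lemma~\ref{lem:admissible}, \(\Alg\rcross G\) is the directed union of the
algebras \(C(Z)\rcross G\) with \(C(Z)\) admissible. So \([1]=0\) in one of
them. The space \(Z\) is contractible by the same lemma, and
Lemma~\ref{lem:aspherical} provides the presentation.
\end{proof}

\section{Boundary actions without a Gysin sequence}

Let \(G\) and \(Z\) be as in Theorem~\ref{the:contractible}. Suppose that a
group \(\Gamma\supseteq G\) acts on a compact space \(W\) and that there is a
\(G\)-map \(W\to Z\). Then we get a unital homomorphism
\(C(Z)\rcross G\to C(W)\rcross\Gamma\), so the unit class of the target
vanishes. It therefore suffices to construct boundary actions with a \(G\)-map
\(\bar X\to Z\). All groups below have finite classifying spaces. They are
torsion-free, so we only need to check ordinary contractibility.

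\begin{proof}[Proof of Theorem~\ref{the:counter}]
Sapir \cite[Theorem~1.1]{Sap} proved that a finitely generated group with a
recursive aspherical presentation embeds in a group with a finite aspherical
presentation. His standing conventions on cyclically reduced relators hold
automatically when the presentation complex is aspherical. So \(G\) embeds in a
group \(H_0\) with a finite classifying complex. Put \(H=H_0\times\Z\), and let
\(E\) be the universal cover of a finite simplicial model of \(BH\).

Let \(Z'\) be the coinduced space of \(G\)-maps \(H\to Z\). As a countable
product of copies of \(Z\), it is compact, metrisable and contractible.
Evaluation at \(1\) is a \(G\)-map \(Z'\to Z\). The factor \(\Z\) acts on
\(Z'\) as a Bernoulli shift, so there is a dense orbit. By contractibility,
there is an \(H\)-map \(f\colon E\to Z'\) that sends a vertex into this orbit.
Its image is dense.

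\emph{The case \(k=0\).}
Let \(\Gamma_0=H\times\Z\) act on \(X_0=E\times\R\), and on \(Z'\) through
\(H\). Let \(W\) be the one-point compactification of
\(E\times(-\infty,\infty]\), with added point \(*\). Put
\[
\bar X_0=\bigl\{((x,t),f(x))\bigr\}\cup\bigl(\{*\}\times Z'\bigr)
\subset W\times Z'.
\]
This is a compact \(\Gamma_0\)-space. It contains \(X_0\) as an open subset,
which is dense because \(f\) has dense image. Replace \((x,t)\) by
\((x,\min\{t,s\})\) in the first coordinate, and let \(s\) decrease from
\(\infty\) to \(-\infty\). This is a continuous homotopy of \(W\) that ends at
the constant map \(*\), and it deforms \(\bar X_0\) onto \(\{*\}\times Z'\). So
\(\bar X_0\) is contractible. The second coordinate gives a \(G\)-map
\(\bar X_0\to Z\), and \(\chi(\Gamma_0)=0\).

\emph{The non-cocompact case.}
Use the same construction with \(E\times(-\infty,0]\) in place of
\(E\times(-\infty,\infty]\). It gives a boundary action of \(H\) with
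\(X=E\times(-\infty,0]\) and \(\partial X=Z'\).

\emph{Arbitrary \(k\).}
Let \(\Gamma_1\) be a free group, or a product of two free groups, with
\(\chi(\Gamma_1)=k+1\). It acts freely and cocompactly on a tree, or a product
of two trees, which we call \(X_1\). Adding ends to the trees gives a
contractible compactification \(\bar X_1\). Let \(\Gamma=\Gamma_0*\Gamma_1\),
and let \(B\) be the wedge of finite simplicial models
\(\Gamma_i\backslash X_i\). Then \(\chi(B)=k\). We compactify \(X=\tilde B\) as
a tree of spaces, in the usual way for free products (compare \cite{Tir}).

The space \(X\) is a union of copies \(X_v\) of \(X_0\) and \(X_1\), indexed by
the vertices of the Bass--Serre tree. Adjacent copies \(X_v,X_w\) meet in one
point \(p_{vw}\). Put
\[
\bar X=\Bigl\{(x_v)\in\prod_v\bar X_v\Bigm|
x_v=p_{vw}\text{ or }x_w=p_{vw}\text{ for each edge }vw\Bigr\}.
\]
This is a compact metrisable \(\Gamma\)-space. The retractions \(X\to X_v\)
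embed \(X\) in it. If \(x_v\ne p_{vw}\), then all coordinates on the \(w\)-side
of the edge \(vw\) are the gluing points that face \(v\). Hence the image of
\(X\) is open. It is dense because each \(X_v\) is dense in \(\bar X_v\).

Root the tree at the vertex fixed by \(\Gamma_0\). Each \(\bar X_v\) admits a
strong deformation retraction to any gluing point, since it is contractible and
these points have conical neighbourhoods. If \(v\) has depth \(n\), contract
the coordinate \(x_v\) during the time interval \([2^{-n-1},2^{-n}]\) to the
gluing point that faces the root. For the root itself, use any point. This
homotopy is continuous in each coordinate. It preserves the defining
conditions, because a child is contracted before its parent moves. So
\(\bar X\) is contractible. The root coordinate is a \(\Gamma_0\)-map
\(\bar X\to\bar X_0\), and we get a \(G\)-map \(\bar X\to Z\), as required.
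\end{proof}

\end{document}
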